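\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\id}{{\rm id}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
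\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Commutators and geodesics of the Hofer norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of McDuff's theorem that short pieces of a regular
Hamiltonian path on a closed symplectic manifold minimize Hofer length, among
all paths with the same endpoints, exactly when the path has a fixed maximum
and a fixed minimum at each moment. Like the original, the proof covers the
fibered norm on every closed manifold, and the sum of the one sided seminorms
on $\CP^n$ and on weakly exact manifolds. The main step is to take the
commutator of the path with a diffeomorphism that carries the minimum to the
maximum. This cancels the homotopy class of a competing path, so that for the
Hofer norm and the fibered norm one needs the nonsqueezing theorem only for
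the trivial fibration over $S^2$.
\end{abstract}

\noindent
keywords: Hamiltonian group, Hofer norm, geodesic, commutator, nonsqueezing
theorem

\section{Introduction}

This note concerns the existence of length minimizing paths in the
Hamiltonian group. Bialy--Polterovich~\cite{BP} described the geodesics of the
Hofer norm on $\R^{2n}$ in terms of fixed extrema. Lalonde--McDuff~\cite{LM}
then used nonsqueezing to show, on other manifolds, that a $C^2$-small path
with fixed extrema is shortest in its homotopy class. A path in another
homotopy class gives rise to a possibly nontrivial fibration over $S^2$, where
nonsqueezing can fail. McDuff~\cite{Mc} overcame this by proving a weighted
nonsqueezing theorem for all short loops. Her argument rests on the Seidel
representation of an arbitrary closed symplectic manifold and on estimates for
the valuation of a quantum product. Oh~\cite{Oh} found a second approach
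through spectral invariants and a thick--thin decomposition of Floer moduli
spaces, and Spaeth~\cite{Sp} extended it to a larger neighborhood of the
identity by means of Lagrangian Floer theory.

We show here that the passage from one homotopy class to all of them is a
matter of group theory. We also shorten the other steps, and so obtain a
complete proof of the main theorem of~\cite{Mc}. We do not recover the
additional information that the earlier methods give, such as weighted
nonsqueezing or the value of the spectral norm.

Below we fix notation, state the results, and then explain the commutator
argument. Throughout, $(M,\om)$ is a closed connected symplectic manifold of
dimension $2n>0$, with a fixed Riemannian metric whose distance function is
$d$.

\subsection{The seminorms}

Our signs are those of~\cite{Mc}: the flow of $H_t$ is tangent to the vector
field $X_t$ with $\om(X_t,\cdot)=-dH_t$. Unless we say otherwise, Hamiltonians
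have zero mean for each $t$, and paths in $\Ham=\Ham(M,\om)$ are smooth, start
at $\id$ and are parametrized by $[0,1]$. Homotopies fix the endpoints. If
$G_t,K_t$ generate $g_t,k_t$ and $f\in\Ham$, then
\begin{equation}\label{eq:rules}
G_t+K_t\circ g_t^{-1},\qquad -G_t\circ g_t,\qquad G_t\circ f^{-1}
\end{equation}
generate $g_tk_t$, $g_t^{-1}$ and $fg_tf^{-1}$, respectively.

For a path $\ga$ generated by $H_t$, put
$$
\Ll^+(\ga)=\int_0^1\max H_t\,dt,\qquad
\Ll^-(\ga)=-\int_0^1\min H_t\,dt .
$$
Its {\bf length} is $\Ll(\ga)=\Ll^+(\ga)+\Ll^-(\ga)=\int_0^1\osc H_t\,dt$,
where $\osc=\max-\min$.

\begin{defn}\label{def:norms}
For $\phi\in\Ham$, consider the infimum of $\Ll^+(\al)+\Ll^-(\be)$ over pairs
of paths $\al,\be$ from $\id$ to $\phi$. It is denoted
\begin{itemize}
\item[(i)] $\rho(\phi)$, the {\bf Hofer norm}, if we require that $\al=\be$;
\item[(ii)] $\rho_f(\phi)$, the {\bf fibered norm}, if we require that $\al$
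and $\be$ be homotopic;
\item[(iii)] $(\rho^++\rho^-)(\phi)$ if all pairs are allowed.
\end{itemize}
\end{defn}

Thus $\rho^++\rho^-\le\rho_f\le\rho$. By~(\ref{eq:rules}), all three are
subadditive and are invariant under inversion and conjugation.

\subsection{Results on geodesics}

Let $\nu$ be one of these seminorms. A path $\ga$ from $\id$ to $\phi$ is
{\bf $\nu$-minimizing} if $\Ll(\ga)=\nu(\phi)$. A {\bf fixed maximum} of $\ga$
is a point at which every $H_t$ attains its maximum, and a {\bf fixed minimum}
is defined in the same way.

Now let $\ga=\{\phi_t\}_{t\in I}$ be a path with any starting point, defined
on a compact interval $I$. Its {\bf $\eps$-pieces} are the paths
$\phi_t\phi_{t_0}^{-1}$, $t\in I\cap[t_0,t_0+\eps]$, for $t_0\in I$, rescaled
affinely to $[0,1]$. One says that $\ga$ has a fixed maximum (minimum)
{\bf at each moment} if, for some $\eps>0$, each $\eps$-piece has one. The path
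is {\bf regular} if its generating vector field does not vanish identically at
any time. A regular path is a {\bf $\nu$-geodesic} if, for some $\eps>0$, each
$\eps$-piece is $\nu$-minimizing. Finally, $M$ is {\bf weakly exact} if $\om$
vanishes on $\pi_2(M)$.

The result to be proved is Theorem~1.6 of~\cite{Mc}.

\begin{thm}[McDuff]\label{thm:main}
Let $\ga$ be a regular path in $\Ham(M,\om)$.
\begin{itemize}
\item[(i)] For $\nu=\rho$ or $\rho_f$, the path $\ga$ is a $\nu$-geodesic
exactly when it has a fixed maximum and a fixed minimum at each moment.
\item[(ii)] This is also true for $\nu=\rho^++\rho^-$ when $M$ is weakly exact
or is $\CP^n$ with its standard form.
\end{itemize}
\end{thm}

Our estimates are uniform in the position of the extrema. Hence they also give
the local flatness and nondegeneracy statements of~\cite{Mc}.

\begin{prop}\label{prop:flat}
Let $M$ and $\nu$ be as in either part of Theorem~\ref{thm:main}. There is a
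convex $C^2$-neighborhood $\Uu$ of $0$ in the space of smooth functions of zero
mean, and a map $S\mapsto\phi_S$ from $\Uu$ to $\Ham$ with $\phi_0=\id$, such
that
$$
\nu(\phi_{S_1}\phi_{S_0}^{-1})=\osc(S_1-S_0),\qquad S_0,S_1\in\Uu .
$$
Its image $\Nn$ contains the time $1$ map of every sufficiently $C^2$-small
Hamiltonian, and the paths $t\mapsto\phi_{tS}$ in $\Nn$ are $\nu$-minimizing.
\end{prop}

\begin{cor}
In each of these cases $\nu$ is a norm.
\end{cor}
\proof{} The set $\{\nu=0\}$ is a normal subgroup, and it is proper by
Proposition~\ref{prop:flat}. It is therefore trivial, since $\Ham$ is
simple~\cite{Ba}.\QED

\subsection{Commutators and the nonsqueezing theorem}\label{ss:comm}

Give $S^2$ cylindrical coordinates $s\in[0,1]$, $t\in\R/\Z$, so that
$ds\wedge dt$ is an area form of total area $1$. Cover it by the discs
$D_0=\{s<1\}$ and $D_1=\{s>0\}$. A loop $\la=\{\la_t\}_{t\in\R/\Z}$ in $\Ham$
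determines a fibration $P_\la\to S^2$, in which $(x,s,t)\in M\times D_1$ is
identified with $(\la_t(x),s,t)\in M\times D_0$ for $0<s<1$. We call a
symplectic form $\Om$ on $P_\la$ {\bf compatible} if it restricts to $\om$ on
the fibers and induces the same orientation as $\om^n\wedge ds\wedge dt$. Set
$$
\area(P_\la,\Om)=\frac{{\rm vol}(P_\la,\Om)}{{\rm vol}(M,\om)}
=\frac{\int_{P_\la}\Om^{n+1}}{(n+1)\int_M\om^n},
$$
and write $B^{2k}(c)=\{z\in\C^k:\pi|z|^2<c\}$.

We say that {\bf nonsqueezing holds for $\la$} if $c\le\area(P_\la,\Om)$
whenever $\Om$ is compatible and $B^{2n+2}(c)$ embeds symplectically in
$(P_\la,\Om)$. Homotopic loops give isomorphic symplectic fibrations, so this
is a property of the class $[\la]\in\pi_1(\Ham)$. The following statement is
known~\cite{LM,MSl,Mc}; we give a brief proof in \S\ref{sec:ns}.

\begin{prop}\label{prop:ns}
\begin{itemize}
\item[(i)] For every $M$, nonsqueezing holds for contractible loops.
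\item[(ii)] If $M$ is weakly exact or is $\CP^n$, it holds for the class
$(n+1)[\la]$, for every loop $\la$.
\end{itemize}
\end{prop}

Here is the idea behind Theorem~\ref{thm:main}. Suppose that $\ga=\{\phi_t\}$
has a fixed maximum $p$ and a fixed minimum $q$, and choose $f\in\Ham$ with
$f(q)=p$. Then $f\phi_t^{-1}f^{-1}\phi_t$ has a fixed maximum at $p$, and its
positive length $\Ll^+$ is the {\it whole} length $\Ll(\ga)$. For any other
path $\al$ from $\id$ to $\phi_1$, the commutator $f\al_t^{-1}f^{-1}\al_t$ has
positive length at most $\Ll(\al)$. But the two commutators are homotopic even
when $\al$ and $\ga$ are not, because $\pi_1(\Ham)$ is central in the universal
cover. So a one sided estimate within a single homotopy class gives
$\Ll(\al)\ge\Ll(\ga)$.

To carry this out we use a smallness condition that is easy to follow through
products.

\begin{defn}\label{def:flat}
A path $\{\phi_t\}$ generated by $H_t$ is {\bf $\eta$-small} if all the maps
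$\phi_t^{\pm1}$ are $2$-Lipschitz, and there are a fixed maximum $p$ and a
fixed minimum $q$ such that
$$
H_t(p)-\eta\,d(x,p)^2\;\le\;H_t(x)\;\le\;H_t(q)+\eta\,d(x,q)^2
\qquad\mbox{for all }x,t.
$$
\end{defn}

\begin{prop}\label{prop:comm}
For each integer $m\ge1$ there is $\eta>0$ with the following property. Let
$\ga$ be an $\eta$-small path, and let $\al,\be$ be paths with the same
endpoints as $\ga$. If nonsqueezing holds for $m$ times the class of the loop
$\be_t^{-1}\al_t$, then
$$
\Ll^+(\al)+\Ll^-(\be)\;\ge\;\Ll(\ga).
$$
\end{prop}

Part (i) of the theorem uses $m=1$ and part (ii) uses $m=n+1$.

\begin{rmk}[Sources]\rm
The inequality $\rho(f\phi^{-1}f^{-1}\phi)\le2\rho(\phi)$ is a familiar tool;
see Eliashberg--Polterovich~\cite{EP} and Polterovich~\cite{P}. It is also
standard that commutators lift canonically to a central extension. What appears
to be new is the choice $f(q)=p$, which makes the inequality sharp and so
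removes the problem of short loops.

The comparison of lengths by placing a ball under the graph of a Hamiltonian is
due to Lalonde--McDuff~\cite{LM}. In our arrangement the ball is a subset of
the region in question, so no embedding has to be constructed. That minimizing
paths have fixed extrema goes back to~\cite{BP,LM,U}; our proof is a form of
the first variation argument in~\cite{U,P}. For
Proposition~\ref{prop:ns}(ii) we keep McDuff's strategy of passing to the
$(n+1)$st multiple, together with Seidel's idea of using a compact family of
sections (see \cite[\S4.3]{Mc} and Schwarz~\cite{Sch}). One integration takes
the place of the splitting of the homology ring used in~\cite{Mc}.
\end{rmk}

\noindent
{\bf Organization of the paper.\,\,} In \S\ref{sec:area} we turn nonsqueezing
into an inequality for the Hamiltonian of a loop. The commutator argument and
its consequences for geodesics are in \S\ref{sec:geod}. Both sections are
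elementary. Holomorphic curves appear only in \S\ref{sec:ns}, where we quote
the basic properties of Gromov--Witten invariants and, for part (ii) alone,
Seidel's original theorem~\cite{Se}.

\section{The area estimate}\label{sec:area}

We write points of $\C$ as $w=|w|e^{2\pi it}$, so that the standard form is
$\om_0=d(\pi|w|^2)\wedge dt$.

\subsection{The region under the graph}

\begin{lemma}\label{le:graph}
Let $R:M\times\R/\Z\to[0,\infty)$ be a smooth function with mean value
$\overline R$, and suppose that the unnormalized Hamiltonian $-R_t$ generates a
loop $\la$. For each $\eps>0$ there is a compatible form $\Om$ on $P_\la$ of
area $\eps+\overline R$ such that
$$
W=\{(x,w)\in M\times\C:\ \pi|w|^2<\eps+R_t(x)\},
$$
with the form $\om+\om_0$, embeds symplectically in $(P_\la,\Om)$.
\end{lemma}
\proof{} Choose a smooth nondecreasing function $\chi$ on $[0,1]$ that is $0$
near $0$ and $1$ near $1$. Put $h=\eps s+\chi(s)R_t(x)$. Since
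$\partial_sh>0$, and $h=\eps s$ near $s=0$, the map
$$
(x,s,t)\mapsto\bigl(x,\sqrt{h/\pi}\,e^{2\pi it}\bigr)
$$
is a diffeomorphism $M\times D_0\to W$. It pulls $\om+\om_0$ back to
$\Om=\om+dh\wedge dt$, which near $s=1$ equals
$\om+dR\wedge dt+\eps\,ds\wedge dt$.

The gluing map $\Lambda(x,s,t)=(\la_t(x),s,t)$ satisfies
$\Lambda^*\om=\om-d(R\circ\Lambda)\wedge dt$, because $-R_t$ generates $\la$.
Hence $\Lambda^*\Om=\om+\eps\,ds\wedge dt$ near $s=1$, and $\Om$ extends to a
compatible form on $P_\la$. The complement of $M\times D_0$ is a single fiber,
so ${\rm vol}(P_\la)={\rm vol}(W)=(\eps+\overline R)\,{\rm vol}(M)$.\QED

\subsection{An inequality for loops}

Fix constants $c>0$ and $C\ge1$ such that:
\begin{itemize}
\item[(a)] for all $p,q\in M$ there is $f\in\Ham$ with $f(q)=p$ for which
$f^{\pm1}$ are $C$-Lipschitz;
\item[(b)] for all $p\in M$ there is a $C$-Lipschitz symplectic embedding
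$\iota:B^{2n}(c)\to M$ with $\iota(0)=p$.
\end{itemize}
To obtain (a), note that some $f\in\Ham$ takes a given $q$ to a given $p$.
Composing it on either side with small cut-off translations in Darboux charts,
we treat all nearby pairs with one constant. Now use the compactness of
$M\times M$. To obtain (b), move one Darboux ball by the maps in (a) and
enlarge $C$. Finally, fix $\ka>0$ so that
\begin{equation}\label{eq:kappa}
2\ka\,({\rm diam}\,M)^2\le c,\qquad 2\ka\,C^2\le\pi .
\end{equation}

\begin{lemma}\label{le:loop}
Let $A_t$, $t\in[0,1]$, generate a loop $\la$ for whose class nonsqueezing
holds. Suppose that
$$
A_t(x)\le a(t)+\ka\,d(x,p)^2\qquad\mbox{for all }x,t,
$$
where $p\in M$ and $a$ is continuous. Then $\int_0^1a\,dt\ge0$.
\end{lemma}
\proof{} Reparametrize by a smooth map $\tau$ of $[0,1]$ onto itself that is
constant near each end and has $0\le\tau'\le2$. This replaces $A_t$ by
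$\tau'(t)A_{\tau(t)}$ and $a$ by $\tau'\cdot(a\circ\tau)$. The integral of $a$
is unchanged, both $A$ and $a$ are now defined for $t\in\R/\Z$, and the
hypothesis holds with $2\ka$ in place of $\ka$.

Given $\eps>0$, choose a smooth function $b\ge a$ on $\R/\Z$ with
$\int b\le\int a+\eps$. Set
$$
R_t(x)=c+b(t)-A_t(x)\;\ge\;c-2\ka\,d(x,p)^2 .
$$
Then $-R_t$ generates $\la$, and $\overline R=c+\int b$ because $A_t$ has zero
mean. By~(\ref{eq:kappa}) we have $R\ge0$ and $R_t(\iota(z))\ge c-\pi|z|^2$,
where $\iota$ is as in (b). Therefore $(z,w)\mapsto(\iota(z),w)$ maps
$B^{2n+2}(c)$ into the region $W$ of Lemma~\ref{le:graph}. Nonsqueezing gives
$c\le\eps+c+\int b$, and so $\int a\ge-2\eps$.\QED

\section{Geodesics}\label{sec:geod}

Here we prove Proposition~\ref{prop:comm}, and then deduce
Theorem~\ref{thm:main} and Proposition~\ref{prop:flat}, taking
Proposition~\ref{prop:ns} for granted.\medskip

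\proof{ of Proposition~\ref{prop:comm}} Let $\ga=\{\phi_t\}$, $H_t$, $p$ and
$q$ be as in Definition~\ref{def:flat}. Choose $f$ as in (a), and put
$$
g_t=\phi_t^{-1}f\phi_tf^{-1},\qquad k_t=f\be_t^{-1}f^{-1}\al_t .
$$
Since $k_1=g_1^{-1}$, the path $\la_t=g_t^{\,m}k_t^{\,m}$ is a loop. We will
apply Lemma~\ref{le:loop} to it.

First we find its class. We have
$$
g_tk_t=\phi_t^{-1}\,f\,(\phi_t\be_t^{-1})\,f^{-1}\,\al_t ,
$$
and the right hand side is a loop for every $f\in\Ham$. Deforming $f$ to $\id$
shows that it is homotopic to $\be_t^{-1}\al_t$. Thus, in the universal cover
of $\Ham$, the product $[g][k]$ is the central element $[\be^{-1}\al]$. In
particular $[g]$ and $[k]$ commute, so $[\la]$ is the $m$th multiple of
$[\be^{-1}\al]$. Hence nonsqueezing holds for $\la$.

Next we bound its Hamiltonian. By~(\ref{eq:rules}), $g_t$ is generated by
$G_t=(H_t\circ f^{-1}-H_t)\circ\phi_t$. The points $p$ and $q$ are critical for
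every $H_t$, and so are fixed by $\phi_t$. Since $f^{-1}\phi_t(p)=q$,
\begin{eqnarray*}
G_t(x)&\le&H_t(q)+\eta\,d(f^{-1}\phi_t(x),q)^2
 -H_t(p)+\eta\,d(\phi_t(x),p)^2\\
&\le&-\osc H_t+4(C^2+1)\,\eta\,d(x,p)^2 .
\end{eqnarray*}
The maps $g_t^{-1}$ fix $p$ and are $4C^2$-Lipschitz. Therefore the Hamiltonian
$\sum_{j=0}^{m-1}G_t\circ g_t^{-j}$ of $g_t^{\,m}$ is at most
$$
-m\osc H_t+C_m\,\eta\,d(x,p)^2,\qquad
C_m=4(C^2+1)\sum_{j=0}^{m-1}(4C^2)^{2j}.
$$
Take $\eta=\ka/C_m$. If $K_t^+$ and $K_t^-$ generate $\al$ and $\be$, then
by~(\ref{eq:rules}) the Hamiltonian of $k_t^{\,m}$ is at most
$m(\max K_t^+-\min K_t^-)$. So the Hamiltonian of $\la$ satisfies
$$
A_t(x)\;\le\;m\bigl(\max K_t^+-\min K_t^--\osc H_t\bigr)+\ka\,d(x,p)^2 .
$$
Lemma~\ref{le:loop} now gives $\Ll^+(\al)+\Ll^-(\be)-\Ll(\ga)\ge0$.\QED

\begin{cor}\label{cor:min}
Let $M$ and $\nu$ be as in either part of Theorem~\ref{thm:main}. There is
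$\eta>0$ such that every $\eta$-small path is $\nu$-minimizing.
\end{cor}
\proof{} For the pairs $\al,\be$ that define $\rho$ and $\rho_f$, the loop
$\be_t^{-1}\al_t$ is contractible. Apply Proposition~\ref{prop:comm} with $m=1$
and Proposition~\ref{prop:ns}(i). For $\rho^++\rho^-$, take $m=n+1$ and use
Proposition~\ref{prop:ns}(ii).\QED

The converse comes from moving $H_t$ towards its time average.

\begin{lemma}\label{le:nec}
A $\rho$-minimizing path has a fixed maximum and a fixed minimum.
\end{lemma}
\proof{} Let $H_t$ generate the path $\ga=\{\phi_t\}$. Put
$\overline H=\int_0^1H_t\,dt$ and $F_t=\int_0^t(\overline H-H_r)\,dr$. For each
$t$, let $\psi_t^\eps$ be the time $\eps$ map of the autonomous Hamiltonian
$F_t$. Because $F_0=F_1=0$, the path $t\mapsto\psi_t^\eps$ is a loop. Its
Hamiltonian $E_t^\eps$ satisfies
$$
E_t^\eps\circ\psi_t^\eps=\int_0^\eps(\partial_tF_t)\circ\psi_t^r\,dr
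=\eps(\overline H-H_t)+O(\eps^2),
$$
uniformly on $M\times[0,1]$. The path $\psi_t^\eps\phi_t$ has the same
endpoints as $\ga$ and is generated by
$(E_t^\eps\circ\psi_t^\eps+H_t)\circ(\psi_t^\eps)^{-1}$. So for $0<\eps<1$,
minimality gives
$$
\Ll(\ga)\;\le\;(1-\eps)\Ll(\ga)+\eps\osc\overline H+O(\eps^2).
$$
Hence $\Ll(\ga)\le\osc\overline H$. If $\overline H$ has its maximum at $p$ and
its minimum at $q$, this reads
$$
\int_0^1\bigl(\osc H_t-H_t(p)+H_t(q)\bigr)\,dt\;\le\;0 .
$$
The integrand is continuous and nonnegative, and therefore vanishes. Thus $p$
is a fixed maximum and $q$ is a fixed minimum.\QED

\proof{ of Theorem~\ref{thm:main}} Since $\nu\le\rho$, a $\nu$-minimizing path
is $\rho$-minimizing. By Lemma~\ref{le:nec}, a $\nu$-geodesic therefore has
fixed extrema at each moment.

Conversely, suppose that $\ga$ has fixed extrema at each moment, and let $\eta$
be as in Corollary~\ref{cor:min}. The Hamiltonians of the rescaled
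$\eps$-pieces have $C^2$-norm $O(\eps)$ on $M$, uniformly in $t$ and $t_0$. For
small $\eps$ their flows and inverse flows are thus $2$-Lipschitz, and Taylor's
formula at the fixed extrema gives the inequalities in
Definition~\ref{def:flat}. So these pieces are $\eta$-small, and hence
$\nu$-minimizing.\QED

\proof{ of Proposition~\ref{prop:flat}} We use generating functions, as
in~\cite{BP,LM}. By Weinstein's theorem there is a symplectomorphism
$\Phi=(\Phi',\Phi'')$ from a neighborhood of the zero section in $T^*M$ onto a
neighborhood of the diagonal in $(M\times M,-\om\oplus\om)$, with
$\Phi(y,0)=(y,y)$. Under $\Phi$, the graphs of $C^1$-small closed $1$-forms
$\xi$ correspond to the graphs of symplectomorphisms that are $C^1$-close to
$\id$, namely $(\Phi''\circ\xi)\circ(\Phi'\circ\xi)^{-1}$. If a family $\xi_t$
corresponds to an isotopy with vector field $X_t$, then
\begin{equation}\label{eq:HJ}
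\partial_t\xi_t=\pm(\Phi''\circ\xi_t)^*\bigl(\om(X_t,\cdot)\bigr),
\end{equation}
where the sign depends only on the convention for $T^*M$. Indeed, up to sign
each side is obtained by contracting the symplectic form with the velocity of
the moving Lagrangian and restricting to that Lagrangian.

Let $\Uu$ be the set of functions of zero mean with $\|S\|_{C^2}<\de$, where
$\de$ is small, and let $\phi_S$ correspond to $dS$. Given $S_0,S_1\in\Uu$, put
$$
D=S_1-S_0,\qquad S_t=S_0+tD,\qquad v_t=\Phi''\circ dS_t .
$$
By~(\ref{eq:HJ}), the path $\phi_{S_t}\phi_{S_0}^{-1}$ is generated by
$H_t=\pm D\circ v_t^{-1}$, up to a function of $t$. So it is Hamiltonian and
has length $\osc D$.

If $y$ is a global extremum of $D$, then $dD(y)=0$. Hence the point
$y'=v_t(y)$ does not depend on $t$, and it is a fixed extremum of $H_t$. For
small $\de$ the maps $v_t^{-1}$ and $(\phi_{S_t}\phi_{S_0}^{-1})^{\pm1}$ are
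$2$-Lipschitz, and Taylor's formula gives
$$
|H_t(x)-H_t(y')|=|D(v_t^{-1}(x))-D(y)|\le4\de\,d(x,y')^2 .
$$
When $4\de\le\eta$, Corollary~\ref{cor:min} shows that the path is
$\nu$-minimizing. This proves the formula for $\nu$ and, with $S_0=0$, the
claim about $\phi_{tS}$.

Finally, the flow of a $C^2$-small Hamiltonian corresponds to a $C^1$-small
family $\xi_t$ with $\xi_0=0$. By~(\ref{eq:HJ}) the form $\xi_1$ is exact, so
the time $1$ map lies in $\Nn$.\QED

\section{Holomorphic sections and the nonsqueezing theorem}\label{sec:ns}

It remains to prove Proposition~\ref{prop:ns}.

\subsection{Preliminaries}

Let $(P,\Om)$ be a closed symplectic manifold, and let $\si\in H_2(P;\Z)$ have
$c_1(\si)=2$. Write $N(\si)$ for the genus zero Gromov--Witten invariant that
counts curves in class $\si$ through one point. It is constructed
in~\cite{FO,LT}; see also~\cite{HS}. We need three of its basic properties.
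\begin{itemize}
\item[(N1)] $N(\si)$ does not change along a path of symplectic forms.
\item[(N2)] If $N(\si)\ne0$ and $J$ is tame, then every point of $P$ lies on a
genus zero $J$-holomorphic stable map in class $\si$.
\item[(N3)] Suppose that for some tame $J$ all such stable maps are regular
embedded spheres. Then $N(\si)$ is the degree of the evaluation map to $P$ from
the closed oriented manifold of these spheres with one marked point.
\end{itemize}

Now take $P=P_\la$. An almost complex structure $J$ on $P$ is {\bf fibered} if
the projection to $S^2$ is holomorphic and $J$ is $\om$-compatible on each
fiber. For such $J$, a stable map in the class of a section consists of one
holomorphic section, possibly with bubbles in the fibers. Let $c_{vert}$ be the
first Chern class of the vertical tangent bundle, so that $c_1=c_{vert}+2$ on
sections. Let $\Mm_k$ be the space of holomorphic sections with $c_{vert}=k$.
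For generic fibered $J$ all holomorphic sections are regular, and $\Mm_k$ is a
manifold of dimension $2n+2k$; see~\cite{Se} or~\cite[Ch.~8]{MS}.

For part (ii) we also need the following result.

\begin{thm}[Seidel~\cite{Se}]\label{thm:seidel}
Let $M$ be weakly exact or $\CP^n$, and let $J$ be a generic fibered structure
on $P_\la$. Evaluation $\Mm_k\to M$ at a base point of $S^2$ is a pseudocycle,
with class $a_k\in H_{2n+2k}(M;\Z/2)$. The formula
$$
\Psi(\la)=a_0+a_{-1}+\dots+a_{-n}
$$
defines a homomorphism from $\pi_1(\Ham)$ to the units of $H_{\rm ev}(M;\Z/2)$,
equipped with the quantum product in which all Novikov variables are set equal
to $1$.
\end{thm}

This is contained in Corollaries~2 and~3 and Proposition~4 of~\cite{Se}. Both
kinds of manifold satisfy the hypothesis $(W^+)$ made there. Moreover, on them
$c_1$ determines $\om$ on $\pi_2(M)$, so homogeneous quantum homology classes
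are finite sums and the Novikov variables may be set equal to $1$. The identity
of the resulting ring is $[M]$. For weakly exact $M$ it is the usual
intersection ring. For $\CP^n$ it is $(\Z/2)[h]/(h^{n+1}-1)$, where
$h^j=[\CP^{n-j}]$ for $0\le j\le n$.

\subsection{Compact families of sections}

\begin{lemma}\label{le:sec}
Let $J$ be a fibered structure on $P=P_\la$, and let $\si$ be a section class
with $c_{vert}(\si)=0$. Suppose that all $J$-holomorphic stable maps of genus
zero in class $\si$ are regular sections, so that they form a closed oriented
$2n$-manifold $\Mm$. If evaluation $e_0:\Mm\to M$ at the base point has degree
$\ell\ne0$, then nonsqueezing holds for $\la$.
\end{lemma}
\proof{} Let $\Om$ be compatible, and let $\theta$ denote the pullback of
$ds\wedge dt$. The forms $\Om+r\theta$, $r\ge0$, are symplectic, since their
top powers are $\Om^{n+1}+(n+1)r\,\om^n\wedge\theta$. For large $r$ they tame
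$J$. The evaluation map $e:\Mm\times S^2\to P$ covers the identity of $S^2$,
and so also has degree $\ell$. By (N1) and (N3), $N(\si)=\ell\ne0$ for the form
$\Om$.

Now argue as Gromov did in~\cite{Gr}. Given an embedded ball $B^{2n+2}(c')$ in
$(P,\Om)$ and $c''<c'$, choose an $\Om$-compatible almost complex structure
that is standard on $B^{2n+2}(c'')$. By (N2) there is a curve in class $\si$
through the center. By the monotonicity inequality, its part in
$B^{2n+2}(c'')$ has area at least $c''$. Hence $c'\le\Om(\si)$.

It remains to see that $\Om(\si)=\area(P,\Om)$. By the K\"unneth formula,
$e^*[\Om]=e_0^*[\om]+\Om(\si)[\theta]$. Therefore
$$
\ell\int_P\Om^{n+1}=\int_{\Mm\times S^2}e^*\Om^{n+1}
=(n+1)\,\Om(\si)\,\ell\int_M\om^n ,
$$
and we may divide by $\ell$.\QED

\proof{ of Proposition~\ref{prop:ns}} (i) We may take $\la$ constant, so that
$P_\la=M\times S^2$. Let $J$ be a product and let $\si=[pt\times S^2]$. The
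projection to $M$ of a stable map in class $\si$ is holomorphic and has zero
area, and so is constant. Thus the stable maps are the constant sections. They
are regular, because the vertical linearized operator is the standard
$\overline\partial$ on a trivial bundle over $S^2$. So Lemma~\ref{le:sec}
applies with $\Mm=M$ and $\ell=1$.

(ii) Let $\mu$ be a loop in the class $(n+1)[\la]$, and choose a generic
fibered $J$ on $P_\mu$. We claim that the top term $a_0$ of $\Psi(\mu)$ is
$[M]$, and that stable maps in section classes with $c_{vert}=0$ have no
bubbles.

Suppose that $M$ is weakly exact. Every unit of the intersection ring has top
term $[M]$, and the fibers contain no nonconstant holomorphic spheres. So the
claim holds.

Suppose that $M=\CP^n$. The values of $c_{vert}$ on the sections of $P_\la$ are
congruent modulo $n+1$, so the unit $\Psi(\la)$ has just one nonzero term. Thus
$\Psi(\la)=h^j$ for some $j$, and $\Psi(\mu)=h^{j(n+1)}=[M]$. A bubble has Chern
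number at least $n+1$. It could therefore only accompany a section in some
$\Mm_k$ with $k\le-n-1$, and these spaces are empty because $2n+2k<0$. So the
claim holds here too.

In both cases all sections in $\Mm_0$ have the same area. By Gromov
compactness and the claim, $\Mm_0$ is a closed manifold that maps to $M$ with
odd degree. One of the finitely many homology classes $\si$ that occur in
$\Mm_0$ must contribute an odd degree, and Lemma~\ref{le:sec} applies to this
class.\QED

\begin{thebibliography}{99}

\bibitem{Ba} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui
pr\'eservent une forme symplectique, {\it Comment. Math. Helv.} {\bf 53}
(1978), 174--227.

\bibitem{BP} M. Bialy and L. Polterovich, Geodesics of Hofer's metric on the
group of Hamiltonian diffeomorphisms, {\it Duke Math. J.} {\bf 76} (1994),
273--292.

\bibitem{EP} Y. Eliashberg and L. Polterovich, Bi-invariant metrics on the
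group of Hamiltonian diffeomorphisms, {\it Internat. J. Math.} {\bf 4} (1993),
727--738.

\bibitem{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov--Witten
invariant, {\it Topology} {\bf 38} (1999), 933--1048.

\bibitem{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds,
{\it Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem{HS} A. Hirschi and M. Swaminathan, Global Kuranishi charts and a
product formula in symplectic Gromov--Witten theory, arXiv:2212.11797.

\bibitem{LM} F. Lalonde and D. McDuff, Hofer's $L^\infty$-geometry: energy and
stability of Hamiltonian flows, parts I and II, {\it Invent. Math.} {\bf 122}
(1995), 1--33 and 35--69.

\bibitem{LT} J. Li and G. Tian, Virtual moduli cycles and Gromov--Witten
invariants of general symplectic manifolds, in {\it Topics in Symplectic
$4$-Manifolds}, International Press, 1998, 47--83.

\bibitem{Mc} D. McDuff, Geometric variants of the Hofer norm,
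{\it J. Symplectic Geom.} {\bf 1} (2002), 197--252; revised version
arXiv:math/0103089.

\bibitem{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and
Symplectic Topology}, 2nd edition, Amer. Math. Soc., 2012.

\bibitem{MSl} D. McDuff and J. Slimowitz, Hofer--Zehnder capacity and length
minimizing Hamiltonian paths, {\it Geom. Topol.} {\bf 5} (2001), 799--830.

\bibitem{Oh} Y.-G. Oh, Spectral invariants, analysis of the Floer moduli space,
and geometry of the Hamiltonian diffeomorphism group, {\it Duke Math. J.}
{\bf 130} (2005), 199--295.

\bibitem{P} L. Polterovich, {\it The Geometry of the Group of Symplectic
Diffeomorphisms}, Birkh\"auser, 2001.

\bibitem{Sch} M. Schwarz, On the action spectrum for closed symplectically
aspherical manifolds, {\it Pacific J. Math.} {\bf 193} (2000), 419--461.

\bibitem{Se} P. Seidel, $\pi_1$ of symplectic automorphism groups and
invertibles in quantum homology rings, {\it Geom. Funct. Anal.} {\bf 7} (1997),
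1046--1095.

\bibitem{Sp} P. Spaeth, Length minimizing paths in the Hamiltonian
diffeomorphism group, {\it J. Symplectic Geom.} {\bf 6} (2008), 159--187.

\bibitem{U} I. Ustilovsky, Conjugate points on geodesics of Hofer's metric,
{\it Differential Geom. Appl.} {\bf 6} (1996), 327--342.

\end{thebibliography}

\end{document}
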